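# A short proof that Phragmén's rule produces proportional rankings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron, Lackner, Brill, Peters and Elkind proved that, under Phragmén's rule, an $\alpha$-fraction of the voters with $\lambda$ commonly approved alternatives approves on average at least $\lambda$ of the top $\lceil 5\lambda/\alpha^2+1/\alpha\rceil$ alternatives. Skowron later improved this depth to $\lceil(2\lambda+1)/\alpha\rceil$. Both proofs analyse a quadratic potential. We prove the stronger bound directly from the definition of the rule, by summing the larger of the two loads over all pairs of group members. Two supplementary sections give a linear bound for sequential PAV and the optimal constant for Phragmén's rule.

## 1. Background and results

### Definitions

There are $n$ voters and finitely many alternatives. Voter $i$ approves a set $A_i$ of alternatives. For a ranking $r=(r_1,r_2,\dots)$, let $r_{\le k}$ be the set of its first $k$ alternatives, or of all alternatives if there are fewer than $k$. For a nonempty group $G$ of voters, put
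$$
\operatorname{avg}(G,k)=\frac1{|G|}\sum_{i\in G}|A_i\cap r_{\le k}|.
$$

**Phragmén's rule.** Each voter has a *load*, initially $0$. In each step the rule appends an unranked alternative to the ranking and distributes one further unit of load among the voters who approve it. The alternative and the distribution are chosen to minimise the resulting maximum load. Ties are broken arbitrarily, and alternatives approved by nobody come last.

A rule satisfies **$\kappa$-group representation** if the following holds for every profile, every rational $\alpha\in(0,1]$ and every integer $\lambda\ge1$. Whenever $|G|\ge\alpha n$ and at least $\lambda$ alternatives are approved by all of $G$, we have $\operatorname{avg}(G,\kappa(\alpha,\lambda))\ge\lambda$. (In [1] this is required only when $|G|=\lceil\alpha n\rceil$.)

The paper [1] analyses several rules. We take as its main theorem the guarantee for Phragmén's rule, which has the longest proof there.

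> **Main theorem** ([1, Theorem 3], arXiv numbering). Phragmén's rule satisfies $\kappa$-group representation for $\kappa(\alpha,\lambda)=\lceil 5\lambda/\alpha^2+1/\alpha\rceil$.

### Previous work

The proof in [1] tracks the sum of the squared gaps between the group's loads and their maximum, and then applies the Cauchy–Schwarz inequality.

The best bound and the simplest proof that I know of are due to Skowron [2, Theorem 2]. He shows that a group of at least $\ell n/k$ voters with at least $(\ell-1)/2$ commonly approved alternatives has $\operatorname{avg}(G,k)\ge(\ell-1)/2$. In ranking terms, his argument gives $\kappa=\lceil(2\lambda+1)/\alpha\rceil$. He also shows that no guarantee independent of $k$ can exceed $\ell/2$. His bound has since been extended to matroid constraints [3], participatory budgeting [4] and additive utilities [5].

For sequential PAV, defined in Section 3, [1, Theorem 4] gives $\kappa=\lceil2(\lambda+1)^2/\alpha^2\rceil$. By solving linear programs, Skowron [2] obtained average representation about $0.7\ell-1$ for $k\le200$. The case of larger $k$ is described as open in [6], and the recent paper [7] still quotes the bound for $k\le 200$.

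### What is new

Say that $G$ is **waiting at $k$** if some alternative approved by all of $G$ is not in $r_{\le k}$. The main contribution is a new proof of Skowron's bound in the following form.

**Theorem 1.** *Under Phragmén's rule, if $|G|\ge\alpha n$ and $G$ is waiting at $k$, then*
$$\operatorname{avg}(G,k)\ge\frac{\alpha k-1}{2}.$$

Section 2 proves this and deduces the main theorem, using no outside result. The later sections are not needed for that purpose. They prove two bounds that, to my knowledge, are new.

- Sequential PAV gives a waiting group $\operatorname{avg}(G,k)\ge\frac{40}{73}\alpha k-1$ for every $k$ (Theorem 2). This strengthens [1, Theorem 4].
- The smallest constant that can replace $2\lambda+1$ for Phragmén's rule is the value at $\lambda$ of the renewal function of the uniform distribution (Theorem 3). For $\lambda=1$ it is $e$.

## 2. The proof

**Proof of Theorem 1.** Let $g=|G|$, and let $h\notin r_{\le k}$ be approved by all of $G$. We consider only the first $k$ steps. Write $x_i$ for the current load of voter $i$, and define the current *level* $b$ by
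$$
\sum_{j\in G}(b-x_j)=1. \tag{1}
$$
Loads never decrease, so neither does $b$.

*(a) After a step that starts at level $b$, every voter's load is at most $b$.*

By induction, all loads are at most $b$ before the step. By (1), the rule could therefore choose $h$ and raise every load in $G$ to $b$. The move it actually makes has no larger maximum load.

*(b) If exactly $s$ members of $G$ approve the alternative chosen in a step, then*
$$
\Phi=\sum_{i\in G}\sum_{j\in G}\max(x_i,x_j)
$$
*grows by at most $2s$ in that step.*

View the terms as a symmetric $g\times g$ table. No entry decreases. Entry $(i,j)$ is at least $x_j$ before the step and, by (a), at most $b$ after it. So by (1), each row sum grows by at most $1$, and likewise each column sum. Only entries in the $s$ rows and $s$ columns of the approving members can change.

Initially $\Phi=0$, and the values of $s$ over the $k$ steps add up to $g\cdot\operatorname{avg}(G,k)$. At the end the loads of all $n$ voters add up to $k$, so $b\ge k/n$ by (a). Hence
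$$
2g\cdot\operatorname{avg}(G,k)\ \ge\ \Phi\ \ge\ g\sum_{j\in G}x_j\ =\ g(gb-1)\ \ge\ g(\alpha k-1).\qquad\blacksquare
$$

**Proof of the main theorem.** Suppose that $|G|\ge\alpha n$ and that $G$ has $\lambda$ commonly approved alternatives. Let $k$ be any integer with $k\ge(2\lambda+1)/\alpha$. Since $\alpha\le1$, this includes $k=\lceil5\lambda/\alpha^2+1/\alpha\rceil$. If the $\lambda$ alternatives all lie in $r_{\le k}$, then $\operatorname{avg}(G,k)\ge\lambda$. Otherwise $G$ is waiting at $k$, and Theorem 1 gives the same conclusion. $\blacksquare$

The same two cases with $\alpha=\ell/k$ give [2, Theorem 2].

**Comparison with the earlier proofs.** Observation (a) is standard. Versions of it appear in [1] and [2], as does the idea of using a potential. The new ingredient is (b).

The earlier potentials are quadratic in the loads. They control the *sizes* of the load increments, so a further argument is needed to bound the *number* of increments. The proof in [2] has four stages:

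1. It recasts the rule as a continuous process of earning and spending money.
2. It computes the change in the variance of the group's balances under a single payment.
3. It turns this quadratic expression into a bound on the average payment, by a case distinction on signs.
4. It divides the group's total spending by that average.

The potential $\Phi$ grows by at most $2$ per approval, whatever the size of the increment. It therefore counts approvals directly, and none of these four stages is needed.

## 3. Supplement: a linear bound for sequential PAV

In step $t$, *sequential PAV* appends an unranked alternative $c$ that maximises the *gain*
$$
\sum_{i:\,c\in A_i}\frac1{1+|A_i\cap r_{\le t-1}|}.
$$
Following [2], we bound the gains by treating the greedy choices as linear constraints. The addition here is an explicit combination of the constraints that works for every $k$.

**Theorem 2.** *Under sequential PAV, if $|G|\ge\alpha n$ and $G$ is waiting at $k$, then*
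$$\operatorname{avg}(G,k)\ge\tfrac{40}{73}\,\alpha k-1.$$
*Consequently, the rule satisfies $\kappa$-group representation for $\kappa=\lceil 73(\lambda+1)/(40\alpha)\rceil$.*

**Proof.** For $t\le k$, let $d_t$ be the gain of $r_t$ in step $t$. An alternative approved by all of $G$ is available throughout. By the inequality of arithmetic and harmonic means,
$$
d_t\ \ge\ \sum_{i\in G}\frac1{1+|A_i\cap r_{\le k}|}\ \ge\ \frac{\alpha n}{1+\operatorname{avg}(G,k)}. \tag{2}
$$

Let $D_t$ be the sum of the gains of $r_t,\dots,r_k$, all evaluated in step $t$. The greedy choice gives $D_t\le(k+1-t)d_t$. Multiplying by $t$ and summing, we get
$$
\sum_{t=1}^k t^2d_t\ \le\ \sum_{t=1}^k t\bigl((k+1)d_t-D_t\bigr). \tag{3}
$$

We bound each voter's contribution to the right side. Suppose she approves exactly the positions $t_1<\dots<t_u$ among the first $k$. For $1\le j\le u$, put $\rho_j=(u+1)/(j+1)\ge1$. She contributes $1/j$ to $d_{t_j}$ and nothing to the other $d_t$. If $a$ of her positions precede $t$, her contribution to $D_t$ is
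$$
\frac{u-a}{a+1}=\sum_{j=a+1}^u\frac{u+1}{j(j+1)}=\sum_{j:\,t_j\ge t}\frac{\rho_j}{j}.
$$
Put $K=k+\frac12$ and $H_u=\sum_{j=1}^u1/j$. Her contribution to the right side of (3) is then
$$
\begin{aligned}
\sum_{j=1}^u\frac1j\Bigl((k+1)t_j-\rho_j\frac{t_j(t_j+1)}2\Bigr)
&\le\sum_{j=1}^u\frac1j\Bigl(Kt_j-\frac{\rho_jt_j^2}2\Bigr)\\
&\le\sum_{j=1}^u\frac{K^2}{2j\rho_j}
=\frac{K^2}2\cdot\frac{u+H_u}{u+1}.
\end{aligned}
$$
The first inequality uses $\rho_j\ge1$, and the second maximises a quadratic in $t_j$.

For $u=0,\dots,4$, the last fraction equals $0,1,\frac76,\frac{29}{24},\frac{73}{60}$. Each further increase of $u$ adds $1$ to its denominator and at most $\frac65<\frac{73}{60}$ to its numerator. So the fraction never exceeds $\frac{73}{60}$.

Since $\sum_{t=1}^kt^2=k(k+1)K/3\ge kK^2/3$, inequalities (2) and (3) give
$$
\frac{kK^2}3\cdot\frac{\alpha n}{1+\operatorname{avg}(G,k)}\le\frac{73}{120}\,nK^2 .
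$$
This is the first claim. The second follows from the two cases used for the main theorem. $\blacksquare$

## 4. Supplement: the optimal constant for Phragmén's rule

Let $X_1,X_2,\dots$ be independent and uniform on $(0,1)$. Their renewal function is
$$
U(x)=\sum_{j\ge0}\Pr(X_1+\dots+X_j\le x).
$$
It is finite and strictly increasing on $[0,\infty)$. The classical values $U(1)=e$ and $U(2)=e^2-e$, and the expansion $U(x)=2x+\frac23+o(1)$ as $x\to\infty$ (see [8, Chapter XI]), indicate its size. They are not used below.

**Theorem 3.** *Under Phragmén's rule, if $|G|\ge\alpha n$ and $G$ is waiting at $k$, then $\alpha k\le U(\operatorname{avg}(G,k))$. Consequently, the rule satisfies $\kappa$-group representation for $\kappa=\lceil U(\lambda)/\alpha\rceil$. For no $\lambda\ge1$ can $U(\lambda)$ be replaced by a smaller constant independent of $\alpha$.*

**Proof.** For a positive integer $g$ and $z\in\mathbb Z$, put
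$$
f_z=\sum_{j\ge0}\Pr\bigl(\lceil gX_1\rceil+\dots+\lceil gX_j\rceil\le z\bigr).
$$
This sequence is nondecreasing and vanishes for $z<0$. Conditioning on $X_1$ gives
$$
f_z=1+\frac{f_{z-1}+\dots+f_{z-g}}g\qquad(z\ge0). \tag{4}
$$
From $gX_i\le\lceil gX_i\rceil\le gX_i+1$ we obtain $f_z\le U(z/g)$ and
$$
f_{\lambda g-1}\ge\sum_{j\ge0}\Pr\Bigl(X_1+\dots+X_j\le\lambda-\frac{j+1}g\Bigr).
$$
By monotone convergence, $f_{\lambda g-1}\to U(\lambda)$ as $g\to\infty$.

*The guarantee.* Use the notation of Section 2. Each time a member of $G$ approves the chosen alternative, give her a ticket. Number the tickets $0,1,2,\dots$ in order of issue. We show by induction on the steps that $gb\le f_z$, where $z$ is the number of tickets issued so far. Initially $gb=1=f_0$.

Suppose that, after a step, a member's latest ticket has number $y$. It was issued in a step that began with at most $y$ tickets issued. By (a) and the induction hypothesis, her load is at most $f_y/g$. Members without tickets have load $0$, and we assign them distinct negative numbers. The $g$ members now have distinct numbers below $z$, so
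$$
gb=1+\sum_{j\in G}x_j\le1+\frac{f_{z-1}+\dots+f_{z-g}}g=f_z .
$$
After $k$ steps this gives $\alpha k\le gb\le U(z/g)=U(\operatorname{avg}(G,k))$. The claim about $\kappa$ follows as before, since $U$ is strictly increasing.

*Optimality.* We use the following equivalent description of the rule [2, Section 3]. Voters earn money at a common constant rate. As soon as the supporters of an unranked alternative hold one unit in total, it is ranked and their balances are reset to zero. Ties are broken arbitrarily. We may allow different positive rational rates, since these are simulated by replacing each voter with a proportional number of identical copies.

Let $L=U(\lambda)$ and $0<C<L$. Choose $g>L(L+1)$ so large that $T=f_{\lambda g-1}>C$. Build the following profile.

- The group $G$ consists of voters $0,\dots,g-1$, each of rate $1/g$. There are $\lambda$ alternatives approved by exactly these voters.
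- For $0\le y<\lambda g$, an alternative $c_y$ is approved by voter $y\bmod g$ and by one outside voter who approves nothing else. The outside voter's rate $w_y$ is defined by
$$
(f_y-f_{y-g})/g+w_yf_y=1 .
$$
It is rational by (4), and $0<w_y\le1/f_y$ because $1\le f_y\le L<g$.
- One further voter has a large integer rate $M$. She approves $\lceil ML\rceil$ alternatives that nobody else approves.

We claim that, when ties favour the $c_y$, each $c_z$ is ranked at time $f_z$, before any common alternative of $G$. Suppose this holds for $c_0,\dots,c_{z-1}$. The members of $G$ then last had zero balance at the times $f_{z-1},\dots,f_{z-g}$. We check that none of the remaining alternatives of the first two kinds is affordable before time $f_z$.

- By (4), the total balance of $G$ reaches $1$ exactly at time $f_z$.
- For $z\le y<z+g$, the supporters of $c_y$ would reach $1$ exactly at time $f_y\ge f_z$, by the choice of $w_y$.
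- For $y\ge z+g$, equation (4) gives $f_y\ge1+f_z$. So at time $f_z$ the supporters of $c_y$ hold at most
$$\frac{f_z}g+\frac{f_z}{f_y}\le \frac Lg+\frac L{L+1}<1.$$

Thus $c_z$ is ranked at time $f_z$, which proves the claim.

Let $k$ be the number of alternatives ranked before $c_{\lambda g-1}$. Then $\operatorname{avg}(G,k)=\lambda-1/g<\lambda$. The voter of rate $M$ alone ensures that $k\ge MT-1$. The group's share of the electorate is $\alpha=1/(M+1+\sum_yw_y)$. Since $T>C$, we have $k\ge\lceil C/\alpha\rceil$ for large $M$. Hence $\operatorname{avg}(G,\lceil C/\alpha\rceil)<\lambda$. $\blacksquare$
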